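# A short proof of Klimsiak's theorem on reflected BSDEs without Mokobodzki's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak proved existence, uniqueness and convergence of penalization for BSDEs reflected between two càdlàg barriers that may touch. The filtration and horizon are arbitrary, the data are integrable, and the generator is monotone. His proof builds on the theories of BSDEs with no barrier, one barrier and two separated barriers. We give a direct proof from textbook martingale theory. One monotone limit lemma, applied to Lipschitz equations, yields all these cases and the penalization theorem.

## 1. The theorem

### Setting

The filtration $(\mathcal F_t)$ satisfies the usual conditions, $\mathcal F_\infty=\bigvee_t\mathcal F_t$, and $T\le\infty$ is a stopping time. Processes are stopped at $T$, and stopping times are at most $T$. We use the following conventions.

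- $E_\alpha=E[\,\cdot\mid\mathcal F_\alpha]$.
- $f(Y)$ is the process $f(t,Y_t)$, and we often omit $dt$ from integrals.
- $Y_T=\xi$ means that $Y_{T\wedge a}\to\xi$ a.s. as $a\to\infty$.
- "The first time in $[\alpha,\beta]$" at which something happens is the infimum of such times, or $\beta$ if there are none.

The data are $\xi\in L^1(\mathcal F_T)$, a function $f(t,y)$ that is progressively measurable for each $y$, and adapted càdlàg barriers $L\le U$ with $L^+,U^-$ of class (D). We also allow $L\equiv-\infty$ and $U\equiv+\infty$. The hypotheses are:

- **(H0)** $\limsup_{a\to\infty}L_{T\wedge a}\le\xi\le\liminf_{a\to\infty}U_{T\wedge a}$.
- **(H1)** $E\int_0^T|f(S)|<\infty$ for some adapted càdlàg $S$ of class (D).
- **(H2)** $y\mapsto f(t,y)-\mu y$ is nonincreasing for a constant $\mu$, and either $\mu\le0$ or $T$ is bounded.
- **(H3)** $y\mapsto f(t,y)$ is continuous.
- **(H4)** $\int_0^T|f(t,y)|\,dt<\infty$ a.s. for every $y$.

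After changing $f$ on a $P\otimes dt$-null set, we take (H2) and (H3) to hold everywhere.

Call a bounded stochastic interval $[\alpha,\beta]$ *separated* if $L<U$ on $[\alpha,\beta)$ and $L_-<U_-$ on $(\alpha,\beta]$. Equivalently, $\inf_{[\alpha,\beta)}(U-L)>0$ a.s.

**Definition.** An adapted càdlàg process $Y$ of class (D) *solves* $(\xi,f,L,U)$ if $L\le Y\le U$, $Y_T=\xi$, and $X=Y+\int_0^\cdot f(Y)$ has the following property.

> **(S)** On every separated interval $[\alpha,\beta]$ we have $X=X_\alpha+M-R$, where $M$ is a local martingale, $R$ is predictable and of finite variation, $dR^+$ is carried by $\{Y_-=L_-\}$, and $dR^-$ is carried by $\{Y_-=U_-\}$.

This is the notion of [K, Definitions 3.6 and 4.1], whose second component is $\Gamma=X_0-X$. Indeed, [K] imposes (S) locally on sets denoted $[\alpha,\gamma_\alpha\}$. By the definition of those sets, a bounded interval $[\alpha,\beta]$ lies in $[\alpha,\gamma_\alpha\}$ exactly when it is separated. As in the introduction of [K], class (D) refers to the whole of $[0,T]$.

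If $L\equiv-\infty$, every bounded interval is separated. We then recover the classical equation with one upper barrier, $X=X_0+M+A$ with $A=R^-$. The process $Y$ determines $M$ and $A$.

**Theorem.** *Assume (H0)–(H4).*

*(i) The equation $(\xi,f,L,U)$ has exactly one solution $Y$.*

*(ii) Let $\eta>0$ be bounded and progressively measurable, let $\xi_n\in L^1(\mathcal F_T)$ increase to $\xi$, and put*
$$f_n(t,y)=f(t,y)+n\eta_t(L_t-y)^+ .$$
*The equation $(\xi_n,f_n,-\infty,U)$ has at most one solution $(Y^n,M^n,A^n)$. It has one if and only if*
$$\int_0^T\eta_t(L_t-\xi_n-\varepsilon)^+dt<\infty\quad\text{a.s., for every }\varepsilon>0. \tag{1}$$
*If these solutions exist, then a.s., for all finite $t\le T$,*
$$Y^n_t\uparrow Y_t,\qquad \Gamma^n_t:=\int_0^t n\eta\,(L-Y^n)^+-A^n_t-M^n_t\ \longrightarrow\ \Gamma_t .$$

By (H0), condition (1) is automatic if $T<\infty$, if $\xi_n=\xi$, or if $\int_0^T\eta<\infty$. The last case covers the weight $\eta_t=\frac{2}{\pi(1+t^2)}$ proposed in [K].

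Condition (1) does not appear in [K, Theorem 4.4], but it is needed for some weights allowed there. Take the trivial filtration and
$$T=\infty,\qquad f=S=L=\xi=0,\qquad U=\eta=1,\qquad \xi_n=-1/n .$$
A solution $Y^n$ would tend to $-1/n$. It would therefore eventually stay away from $U$ and satisfy $dY^n/dt=nY^n\to-1$, which is absurd.

The Theorem thus contains the main result of [K] (Theorems 3.11 and 4.4), with this necessary correction.

### Previous work

Cvitanić and Karatzas [CK] introduced doubly reflected BSDEs under Mokobodzki's condition. Without that condition, Dynkin games were solved by Lepeltier and Maingueneau [LM] and by Stettner [St], and local solutions of reflected BSDEs were introduced by Hamadène and Hassani [HH].

The only proof I know in the present generality is that of [K]. It uses:

- the $L^1$ theory of monotone BSDEs [KRo, K19];
- existence, comparison and penalization for one barrier and for two barriers under Mokobodzki's condition [K15], which it extends in an appendix;
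- the construction of a semimartingale between separated barriers [To];
- the Tanaka–Meyer formula and a case analysis along announcing sequences.

Klimsiak and Rzymowski [KRz] later simplified the definition and allowed $f$ to depend on the martingale integrand. They assume a Brownian filtration, a finite horizon and barriers of class (D), and they again build on the classical two-barrier theory.

### What is new

The proof in Sections 2–4 uses no result on BSDEs, optimal stopping or Dynkin games, and no Tanaka–Meyer formula. It never estimates a reflecting process or passes to the limit in one. Two short arguments replace that theory: a truncation that gives path regularity, and a uniform integrability argument that gives minimality. They are Steps 3 and 5 of Lemma 3.

The hypotheses are also weaker. In [K], $S$ is a difference of class (D) supermartingales, and $\eta$ satisfies an integrability condition involving $S$. Neither is needed. Section 5 gives further consequences, including an answer to a question in [K].

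Several ingredients are classical. Describing a game value by sub- and supermartingale properties is standard [LM, EP]. Alternating stopping times are used in [HH], inf-convolution of the generator in [LS], and monotone limits of supersolutions in [P].

### Tools

Besides the Doob–Meyer decomposition, martingale convergence and routine localization, we use two textbook facts.

**Optional sampling.** Let $Y$ be càdlàg and of class (D), with a limit $Y_T$. If $Y+\int_0^\cdot h$ is a local submartingale on $[\alpha,\beta]$ and $E\int_\alpha^\beta h^+<\infty$, then
$$Y_\alpha\le E_\alpha\Big[Y_\beta+\int_\alpha^\beta h\Big].$$
This follows by localizing and using uniform integrability and Fatou's lemma. The symmetric statement holds for supermartingales.

**Meyer's theorem** [DM, VI.18]. If càdlàg supermartingales $Z^n$ increase to $Z$ and $\sup_nEZ^n_0<\infty$, then $Z$ is a.s. càdlàg.

## 2. Martingale form and comparison

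A *generator* is a progressively measurable $f$ that is continuous and nonincreasing in $y$, with $\int_0^{T\wedge a}|f(t,y)|\,dt<\infty$ a.s. for all $a$ and $y$. We work with generators until the end of Section 4, where the case $\mu>0$ is reduced to this one.

**Lemma 1.** *In the definition of a solution, (S) may be replaced by the following two conditions, for all constants $\varepsilon>0$ and all stopping times $\alpha\le\beta$.*

> **(Sub)** *If $Y\ge L+\varepsilon$ on $[\alpha,\beta)$, then $X$ is a local submartingale on $[\alpha,\beta]$.*
>
> **(Sup)** *If $Y\le U-\varepsilon$ on $[\alpha,\beta)$, then $X$ is a local supermartingale on $[\alpha,\beta]$.*

*Proof.* Assume (S), and let $Y\ge L+\varepsilon$ on $[\alpha,\beta)$. Each interval $[\alpha\wedge a,\beta\wedge a]$ is separated. On it $R^+$ is constant, because $Y_->L_-$ on $(\alpha,\beta]$. This gives (Sub), and (Sup) is symmetric.

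Conversely, assume (Sub) and (Sup), and let $[\alpha,\beta]$ be separated. The first time in $[\alpha,\beta]$ at which $U-L\le1/k$ equals $\beta$ for large $k$. By localization we may therefore assume that $U-L\ge3\varepsilon$ on $[\alpha,\beta)$.

Cut the interval at the successive first times at which, alternately, $Y\le L+\varepsilon$ and $Y\ge U-\varepsilon$. There are a.s. finitely many cuts before $\beta$, since an accumulation point would satisfy $U_--L_-\le2\varepsilon$. On each piece (Sub) or (Sup) applies. The Doob–Meyer theorem then gives $X=X_\alpha+M-R$ on $[\alpha,\beta]$.

For rationals $s,\delta>0$, put $\sigma=(s\vee\alpha)\wedge\beta$, and let $\rho$ be the first time in $[\sigma,\beta]$ at which $Y\le L+\delta$. By (Sub) and uniqueness of the decomposition, $dR^+$ does not charge $(\sigma,\rho]$. These countably many intervals cover $\{t\in(\alpha,\beta]:Y_{t-}>L_{t-}\}$. The argument for $R^-$ is symmetric. ∎

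From now on we work with (Sub) and (Sup).

**Lemma 2 (comparison).** *Let $Y$ solve $(\xi,f,L,U)$ and let $Y'$ solve $(\xi',f',L',U')$. If $\xi\le\xi'$, $L\le L'$, $U\le U'$ and $f(Y)\le f'(Y)$, then $Y\le Y'$. In particular, solutions are unique.*

*Proof.* Fix $\alpha$ and $\varepsilon>0$, and let $\rho$ be the first time in $[\alpha,T]$ at which $Y-Y'\le\varepsilon$. On $[\alpha,\rho)$ we have
$$Y\ge L+\varepsilon,\qquad Y'\le U'-\varepsilon,\qquad f(Y)\le f'(Y').$$
So $Y-Y'$ is a local submartingale on $[\alpha,\rho]$, and $Y_\alpha-Y'_\alpha\le E_\alpha[Y_\rho-Y'_\rho]\le\varepsilon$. ∎

## 3. The monotone limit lemma

Call $(\xi,f,L,U)$ *admissible* if $f$ is a generator, (H0) holds, and:

- **(A)** There is an adapted càdlàg $B\ge L^+\vee U^-$ of class (D) with $E\int_0^T\big(f^+(B)+f^-(-B)\big)<\infty$.
- **(B)** For every $\varepsilon>0$, $\int_0^T\big(f^+(t,\xi+\varepsilon)+f^-(t,\xi-\varepsilon)\big)dt<\infty$ a.s.

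Data satisfying (H0)–(H4) with $\mu\le0$ are admissible, with $B=|S|+L^++U^-$.

**Lemma 3.** *Let $(\xi,f,L,U)$ be admissible, let $\xi_n\uparrow\xi$, and let $f_n$ be generators such that*
$$f_n(t,y)\uparrow F(t,y):=\begin{cases}f(t,y),&y\ge L_t,\\+\infty,&y<L_t.\end{cases}$$
*If $Y^n$ solves $(\xi_n,f_n,-\infty,U)$ for each $n$, then $Y^n$ increases to a solution of $(\xi,f,L,U)$.*

*Proof.* By Lemma 2, $Y^n$ increases to an optional process $Y\le U$.

The equation for $Y^n$ has no lower barrier, so $Y^n+\int_0^\cdot f_n(Y^n)$ is a local submartingale on $[0,T]$. Also, $f_n\le f$ for $y\ge L$. Hence
$$Y^n_\alpha\le E_\alpha\Big[Y^n_\rho+\int_\alpha^\rho f(Y^n)\Big]\qquad\text{if }Y^n\ge L\text{ on }[\alpha,\rho)\text{ and }E\int_\alpha^\rho f^+(Y^n)<\infty. \tag{2}$$

**Step 1. $Y$ is of class (D) and has bounded paths.**

Apply (2) with $\rho$ the first time in $[\alpha,T]$ at which $Y^n\le B$. This gives
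$$Y^1_\alpha\le Y^n_\alpha\le E_\alpha\Big[B_\rho\mathbf 1_{\{\rho<T\}}+|\xi|+\int_0^Tf^+(B)\Big].$$
Conditional expectations of a uniformly integrable family are uniformly integrable. Thus the family of all $Y^n_\alpha$ is uniformly integrable, $Y$ is of class (D), and $Y^n_\alpha\to Y_\alpha$ in $L^1$.

Stopping $Y^n$ when it reaches a level $\lambda>0$ gives
$$\lambda P\big(\sup_tY^n_t>\lambda\big)\le\sup_{m,\alpha}E|Y^m_\alpha|<\infty .$$
Letting $n\to\infty$ and then $\lambda\to\infty$ shows that the paths of $Y$ are bounded above. They are bounded below because $Y\ge Y^1$.

**Step 2. $Y_T=\xi$.**

This is clear on $\{T<\infty\}$. On $\{T=\infty\}$ we have $\liminf_{t\to\infty}Y_t\ge\sup_n\xi_n=\xi$, so only the upper bound needs proof.

Put $N_t=E_t\xi+\varepsilon$. Let $\beta_j$ be the first time in $[j\wedge T,T]$ at which $L_t\ge N_t$ or $\int_{j\wedge T}^tf^+(N)\ge\varepsilon$. Since $N_t\to\xi+\varepsilon$, (H0) and (B) show that a.s. on $\{T=\infty\}$ some $\beta_j$ is infinite.

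For $j\wedge T\le\alpha\le\beta_j$, apply (2) with $\rho$ the first time in $[\alpha,\beta_j]$ at which $Y^n\le N$. We obtain
$$Y^n_\alpha\le N_\alpha+\varepsilon+E_\alpha\zeta_j,\qquad\text{where }\zeta_j=(Y-N)^+_{\beta_j}\mathbf 1_{\{\beta_j<\infty\}}\in L^1 .$$
By right-continuity this holds pathwise on $[j\wedge T,\beta_j)$ for every $n$, and hence also for $Y$. On $\{\beta_j=\infty\}$ we have $E_t\zeta_j\to\zeta_j=0$. So $\limsup_{t\to\infty}Y_t\le\xi+2\varepsilon$ there, as required.

**Localization.** Put $g=|f_1(Y)|+|f(Y^1)|+|f(Y)|$. By Step 1, $\int_0^{T\wedge a}g<\infty$ for every $a$. By monotonicity,
$$f_n(Y^n)\ge f_n(Y)\ge-g,\qquad |f(Y^n)|\le g. \tag{3}$$
The remaining assertions are local. It suffices to prove them on $[0,\theta]$, where $k$ is arbitrary and
$$\theta=\inf\Big\{t:\int_0^tg\ge k\Big\}\wedge k\wedge T .$$
All stopping times below are at most $\theta$. By (Sup) for $Y^n$ and (3),
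$$Y^n_\alpha\ge E_\alpha\Big[Y^n_\rho+\int_\alpha^\rho f_n(Y)\Big]\qquad\text{if }Y^n\le U-\varepsilon\text{ on }[\alpha,\rho). \tag{4}$$

**Step 3. $Y$ is càdlàg.**

Fix $\varepsilon>0$. Put $\tau_0=0$, and let $\tau_{i+1}$ be the first time in $[\tau_i,\theta]$ at which $|U-U_{\tau_i}|\ge\varepsilon$. Since $U$ is càdlàg, $\tau_i=\theta$ for large $i$. With $c_i=U_{\tau_i}-2\varepsilon$, we have on $[\tau_i,\tau_{i+1})$
$$c_i\le U-\varepsilon,\qquad 0\le Y-Y\wedge c_i\le3\varepsilon. \tag{5}$$
Also $c_i^-$ is integrable. If $U\equiv+\infty$, take instead $\tau_1=\theta$ and $c_0=+\infty$.

Let $\tau_i\le\alpha\le\beta\le\tau_{i+1}$, and let $\rho$ be the first time in $[\alpha,\beta]$ at which $Y^n\ge c_i$. Then (4) applies, and $Y^n_\rho\ge Y^n_\beta\wedge c_i$. Therefore
$$Y^n_\alpha\ge E_\alpha\Big[Y^n_\beta\wedge c_i-\int_\alpha^\beta g\Big].$$
The right side is also at most $c_i$. So $Y^n\wedge c_i-\int_0^\cdot g$ is a supermartingale on $[\tau_i,\tau_{i+1}]$.

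Meyer's theorem, applied in the time scale $(\tau_i+t)\wedge\tau_{i+1}$, shows that $Y\wedge c_i$ is càdlàg on this interval. By (5), $Y$ is uniformly within $3\varepsilon$ of a càdlàg process on $[0,\theta]$. Since $\varepsilon$ is arbitrary, $Y$ is càdlàg.

**Step 4. (Sup) holds and $Y\ge L$.**

Let $Y\le U-\varepsilon$ on $[\alpha,\beta)$. The same inequality holds for every $Y^n$, so monotone convergence in (4) gives
$$Y_\alpha\ge E_\alpha\Big[Y_\beta+\int_\alpha^\beta F(Y)\Big]. \tag{6}$$
This also applies to every subinterval, and $F\ge f$. Hence (Sup) holds.

Now fix any $\alpha$, and let $\beta$ be the first time in $[\alpha,\theta]$ at which $Y\ge L-\varepsilon$. On $[\alpha,\beta)$ we have both $Y\le U-\varepsilon$ and $F(Y)=+\infty$. So (6) forces $\beta=\alpha$ a.s. By right-continuity, $Y\ge L$ on $[0,\theta)$, and hence on $[0,T)$. At a finite $T$ the inequality follows from (H0).

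**Step 5. (Sub) holds.**

Let $Y\ge L+\varepsilon$ on $[\alpha,\beta)$. The convergence need not be uniform, so $Y^n$ may still reach $L$ on this interval. However, it then lies at least $\varepsilon$ below $Y$, and we use this gap.

With $X=Y+\int_0^\cdot f(Y)$, define
$$D_\sigma=X_\sigma-E_\sigma X_\beta,\qquad\varphi(c)=\sup_\sigma E(D_\sigma-c)^+\quad(c\ge0),$$
where $\sigma$ ranges over the stopping times in $[\alpha,\beta]$. The $D_\sigma$ are uniformly integrable, so $\varphi(c)\to0$ as $c\to\infty$.

Fix $\sigma$, and let $\rho$ be the first time in $[\sigma,\beta]$ at which $Y^n\le L$. Then $Y^n_\rho\le Y_\rho-\varepsilon\mathbf 1_{\{\rho<\beta\}}$, so (2) gives
$$D_\sigma\le E_\sigma\big[D_\rho-\varepsilon\mathbf 1_{\{\rho<\beta\}}+\delta_n\big],\qquad\text{where }\delta_n=Y_\sigma-Y^n_\sigma+\int_0^\theta|f(Y^n)-f(Y)| .$$
Since $D_\beta=0$, we have $(D_\rho-\varepsilon\mathbf 1_{\{\rho<\beta\}}-c)^+=(D_\rho-\varepsilon-c)^+$. Jensen's inequality now yields
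$$E(D_\sigma-c)^+\le\varphi(c+\varepsilon)+E\delta_n .$$
By Step 1, (3) and dominated convergence, $E\delta_n\to0$. Hence $\varphi(c)\le\varphi(c+\varepsilon)$ for all $c\ge0$, and so
$$\varphi(0)\le\varphi(\varepsilon)\le\varphi(2\varepsilon)\le\cdots\longrightarrow0 .$$
Thus $X_\alpha\le E_\alpha X_\beta$. This also applies to every subinterval, which proves (Sub). ∎

The map $Y\mapsto-Y$ takes solutions of $(\xi,f,L,U)$ to solutions of $(-\xi,-f(t,-y),-U,-L)$, and this change of data preserves admissibility. So Lemma 3 has a *mirror image*, in which a decreasing limit creates the upper barrier.

## 4. Proof of the Theorem

**Proposition 4.** *Admissible data have exactly one solution.*

*Proof.* Uniqueness is Lemma 2. For a function $h\ge0$ that is continuous and monotone in $y$, put
$$h_{[n]}(t,y)=ne^{-t}\wedge\inf_{z\in\mathbb Q}\big(h(t,y+z)+ne^{-t}|z|\big).$$
This function has the same monotonicity as $h$. It is bounded by $ne^{-t}$, is $ne^{-t}$-Lipschitz in $y$, and increases to $h$. Define
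$$p_n=(f^+)_{[n]}+ne^{-t}\big(1\wedge(L_t-y)^+\big),\qquad q_m=(f^-)_{[m]}+me^{-t}\big(1\wedge(y-U_t)^+\big).$$

*No barrier.* With $K=2(n+m)$, the generator $p_n-q_m$ is bounded by $Ke^{-t}$ and is $Ke^{-t}$-Lipschitz. By induction, the Picard iterates
$$Z^0_t=E_t\xi,\qquad Z^j_t=E_t\Big[\xi+\int_{t\wedge T}^T(p_n-q_m)(Z^{j-1})\Big]$$
satisfy $|Z^j_t-Z^{j-1}_t|\le(Ke^{-t})^j/j!$. So they converge uniformly to a solution of $(\xi,p_n-q_m,-\infty,+\infty)$.

*The upper barrier.* The data $(\xi,p_n-f^-,-\infty,U)$ are admissible, because $-f^-\le p_n-f^-\le2ne^{-t}$. As $m\to\infty$, $p_n-q_m$ decreases to $p_n-f^-$ for $y\le U_t$, and to $-\infty$ for $y>U_t$. The mirror image of Lemma 3 gives a solution of $(\xi,p_n-f^-,-\infty,U)$.

*The lower barrier.* As $n\to\infty$, $p_n-f^-$ increases to $f$ for $y\ge L_t$, and to $+\infty$ for $y<L_t$. Lemma 3 gives a solution of $(\xi,f,L,U)$. ∎

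**The case $\mu\le0$.** Part (i) is Proposition 4. Uniqueness in (ii) is Lemma 2.

Assume (1). Then $(\xi_n,f_n,-\infty,U)$ is admissible:

- (H0) holds because $\xi_n\le\xi$.
- (A) holds with the same $B$, because $f_n(B)=f(B)$ and $f_n\ge f$.
- (B) follows from (H4) and (1).

So $Y^n$ exists by Proposition 4, and $Y^n\uparrow Y$ by Lemma 3. By (H2)–(H4) and dominated convergence,
$$\Gamma^n_t=Y^n_0-Y^n_t-\int_0^tf(Y^n)\ \longrightarrow\ Y_0-Y_t-\int_0^tf(Y)=\Gamma_t. \tag{7}$$

**The case $\mu>0$, with $T$ bounded.** Multiply $Y,L,U,S$ by $e^{\mu t}$ and the terminal values by $e^{\mu T}$. Replace $f$ by the generator
$$\tilde f(t,y)=e^{\mu t}f(t,e^{-\mu t}y)-\mu y .$$
The new data satisfy (H0)–(H4) with $\mu=0$. The separated intervals and the form of the penalty are unchanged. On a separated interval, integration by parts gives $d\tilde X=e^{\mu t}dX$, so (S) is preserved in both directions. The previous case therefore applies, and (7) follows as before.

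**Necessity of (1).** Only the case $\mu\le0$ needs proof. Suppose that $Y^n$ exists. By (H0), the integral in (1) is finite outside the event $G=\{T=\infty,\ \xi_n<\xi\}$, and $\liminf_{t\to\infty}(U_t-Y^n_t)>0$ on $G$.

Let $\beta_j$ be the first time in $[j\wedge T,T]$ at which $U_t-Y^n_t\le1/j$ or $\int_0^t|f(Y^n)|\ge j$. Since $Y^n$ has bounded paths, (H4) shows that a.s. on $G$ some $\beta_j$ is infinite. By (Sup) and optional sampling,
$$nE\int_{j\wedge T}^{\beta_j}\eta\,(L-Y^n)^+\le j+2\sup_\alpha E|Y^n_\alpha|<\infty .$$
On $G$ we have $Y^n_t\le\xi_n+\varepsilon$ for large $t$, so (1) follows. The Theorem is proved. ∎

## 5. Three consequences

This section is not needed for the Theorem. Assume $\mu\le0$, and put $\psi(t,y)=(L_t-y)^+-(y-U_t)^+$.

The first consequence is the two-sided penalization of [K, Remark 4.6].

**Corollary 5.** *Let $(\xi,f,L,U)$ be admissible, with solution $Y$, and let $\eta$ be as in the Theorem. The unreflected equation $(\xi,f+n\eta\psi,-\infty,+\infty)$ has a unique solution $Z^n$, and $Z^n\to Y$ pointwise.*

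*Proof.* These data are admissible, and so are $(\xi,f+n\eta(L-y)^+,-\infty,U)$. Indeed, (A) holds with the same $B$, and (B) is preserved because of (H0). The solutions $Y^n$ of the latter equations increase to $Y$ by Lemma 3.

The two generators agree along $Y^n$, since $Y^n\le U$. Lemma 2 gives $Y^n\le Z^n$, so $\liminf_n Z^n\ge Y$. By symmetry, $\limsup_n Z^n\le Y$. ∎

When both barriers are of class (D), [K, Proposition 6.1] gives existence without (H1). The introduction of [K] leaves open whether that solution is the limit of some penalization scheme. The next corollary shows that it is.

**Corollary 6.** *Let $L,U$ be of class (D), and assume (H0) and (H2)–(H4). Then $(\xi,f,L,U)$ has a unique solution. It is the pointwise limit of the solutions of*
$$\big(\xi,\ f+(w+n)\psi,\ -\infty,\ +\infty\big),\qquad\text{where } w=|f(L)|+|f(U)| .$$

*Proof.* As in Step 1, $L$ and $U$ have bounded paths. Hence $\int_0^Tw<\infty$, and the generator $\hat f=f+w\psi$ satisfies (H4).

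For $B=|L|+|U|+1$ we have $\hat f(B)\le0\le\hat f(-B)$, so $(\xi,\hat f,L,U)$ is admissible. It has the same solutions as $(\xi,f,L,U)$, since $\hat f=f$ between the barriers. Apply Proposition 4 and Corollary 5 with $\eta=1$. ∎

Finally, we recover the game representation [K, Theorem 5.7]. Assume (H0)–(H4), and let $L,U$ be of class (D). For $\sigma,\tau\ge\alpha$, let $J_\alpha(\tau,\sigma)=Z_\alpha$, where $Z$ solves the unreflected equation with generator $f$, horizon $\sigma\wedge\tau$ and terminal value
$$L_\sigma\mathbf 1_{\{\sigma<\tau\}}+U_\tau\mathbf 1_{\{\tau\le\sigma,\ \tau<T\}}+\xi\mathbf 1_{\{\sigma=\tau=T\}} .$$

**Corollary 7.** *The solution $Y$ satisfies*
$$Y_\alpha=\operatorname*{ess\,sup}_{\sigma\ge\alpha}\operatorname*{ess\,inf}_{\tau\ge\alpha}J_\alpha(\tau,\sigma)=\operatorname*{ess\,inf}_{\tau\ge\alpha}\operatorname*{ess\,sup}_{\sigma\ge\alpha}J_\alpha(\tau,\sigma).$$

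*Proof.* Let $\sigma$ be the first time in $[\alpha,T]$ at which $Y\le L+\varepsilon$. Take any $\tau\ge\alpha$ and put $\beta=\sigma\wedge\tau$. Then $Y_\beta\le Z_\beta+\varepsilon$.

Let $\rho$ be the first time in $[\alpha,\beta]$ at which $Y-Z\le\varepsilon$. As in Lemma 2, $Y-Z$ is a local submartingale on $[\alpha,\rho]$. So $Y_\alpha\le J_\alpha(\tau,\sigma)+\varepsilon$ for every $\tau$.

Thus $Y_\alpha$ is at most the lower value. By the symmetric argument it is at least the upper value. Since the lower value never exceeds the upper value, all three coincide. ∎

## References

- **[CK]** J. Cvitanić, I. Karatzas, Backward stochastic differential equations with reflection and Dynkin games, *Ann. Probab.* 24 (1996), 2024–2056.
- **[DM]** C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
- **[EP]** E. Ekström, G. Peskir, Optimal stopping games for Markov processes, *SIAM J. Control Optim.* 47 (2008), 684–702.
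- **[HH]** S. Hamadène, M. Hassani, BSDEs with two reflecting barriers: the general result, *Probab. Theory Related Fields* 132 (2005), 237–264.
- **[K]** T. Klimsiak, Non-semimartingale solutions of reflected BSDEs and applications to Dynkin games, *Stochastic Process. Appl.* 134 (2021), 208–239; arXiv:1804.10880.
- **[K15]** T. Klimsiak, Reflected BSDEs on filtered probability spaces, *Stochastic Process. Appl.* 125 (2015), 4204–4241.
- **[K19]** T. Klimsiak, Systems of quasi-variational inequalities related to the switching problem, *Stochastic Process. Appl.* 129 (2019), 1259–1286.
- **[KRo]** T. Klimsiak, A. Rozkosz, Dirichlet forms and semilinear elliptic equations with measure data, *J. Funct. Anal.* 265 (2013), 890–925.
- **[KRz]** T. Klimsiak, M. Rzymowski, Mokobodzki's intervals: an approach to Dynkin games when value process is not a semimartingale, arXiv:2407.15601.
- **[LM]** J.-P. Lepeltier, M. A. Maingueneau, Le jeu de Dynkin en théorie générale sans l'hypothèse de Mokobodski, *Stochastics* 13 (1984), 25–44.
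- **[LS]** J.-P. Lepeltier, J. San Martín, Backward stochastic differential equations with continuous coefficient, *Statist. Probab. Lett.* 32 (1997), 425–430.
- **[P]** S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type, *Probab. Theory Related Fields* 113 (1999), 473–499.
- **[St]** Ł. Stettner, On closedness of general zero-sum stopping game, *Bull. Polish Acad. Sci. Math.* 32 (1984), 351–361.
- **[To]** M. Topolewski, Reflected BSDEs with general filtration and two completely separated barriers, *Probab. Math. Statist.* 39 (2019), 199–218.
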